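\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Mountain Climbing PETs: Renormalization in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\def\startproof{\medskip\noindent{\bf Proof: }}
\def\endproof{$\spadesuit$\medskip}
\def\C{\mathbb C}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cL{{\cal L}}

\begin{document}
\maketitle

\begin{abstract}
In every dimension at least $2$, we construct families of polytope exchange
transformations which are closed under renormalization and whose members
have a dense tiling by infinitely many periodic polytopes. The main family
acts in dimension $2d-1$. It is built from $d$ minimal interval exchanges,
of any genus, each carrying a step function of mean zero. The number of
pieces stays bounded under renormalization. For almost every parameter in
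genus at least $2$, almost every orbit is periodic and the limit set has box
dimension less than $2d-1$. We also show that almost everywhere periodicity
fails for a dense set of Schwartz's higher dimensional octagonal PETs.
\end{abstract}

\section{Introduction}

\subsection{Background}

A {\it polytope exchange transformation\/} (PET) cuts a polytope, or a finite
disjoint union of polytopes, into finitely many smaller polytopes and
rearranges them by translations. The map is undefined on the cuts. In
dimension $1$ these maps are the interval exchange transformations (IETs).
Much of their theory rests on Rauzy induction [{\bf R}]: a suitable first
return map is again an IET, with no more intervals than before.

In higher dimensions the number of pieces tends to grow when one passes to
a first return map, and renormalizable families are scarce. Hooper
[{\bf Hoo}] found a $2$-parameter family of rectangle exchanges, and Schwartz
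[{\bf S1}], [{\bf S2}] found the $1$-parameter family of octagonal PETs.
Other planar families appear in [{\bf AKY}], [{\bf LV}], and [{\bf Y}], and
[{\bf S3}] renormalizes a single $3$-dimensional example.

Toral translations and products of translation flows can be renormalized in
any dimension, but typically they have no periodic orbits. The systems of
Hooper and Schwartz are of another kind. They have infinitely many periodic
tiles, which accumulate on a limit set. Schwartz gave the search for higher
dimensional renormalizable families as a motivation for [{\bf S1}], and he
introduced candidates in every even dimension.

Here we construct renormalizable families of this second kind in all
dimensions, and with arbitrarily many parameters. We know of no earlier ones
above dimension $2$. No computer calculation is needed. We also show that
Schwartz's candidates behave differently from his planar maps.

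The closest earlier work is on corner percolation. Pete [{\bf P}] described
the curves of that model using two hikers who stay at equal heights on two
random walks. Hooper replaced the random walks by codings of two rotations,
renormalized by deleting the pairs of signs $(-,+)$, and proved almost
everywhere periodicity for almost every pair of rotations. Our construction
and our renormalization grow out of these two ideas. The main new point is
that the renormalization has bounded complexity over an arbitrary minimal
IET.

\subsection{The Construction}

A {\it landscape\/} is a triple $\cL=(I,T,\varphi)$. Here $I$ is a disjoint
union of $N$ intervals of the form $[a,b)$, called the {\it basic
intervals\/}. The map $T$ is a bijection of $I$ which is a translation on
each basic interval. The function $\varphi$ is a nonzero real constant on
each basic interval. We write
$$S_n(x)=\varphi(x)+\varphi(Tx)+\dots+\varphi(T^{n-1}x).$$
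We call $\cL$ {\it admissible\/} if $T$ is minimal, $\int\varphi=0$, and the
sums $S_n$ are not uniformly bounded. All our landscapes are admissible.

The {\it profile\/} of $x\in I$ is the piecewise linear function
$H_x:\R\to\R$, with $H_x(0)=0$, whose $k$th edge has length $|\varphi(T^kx)|$
and slope ${\rm sign}\,\varphi(T^kx)$. Here $k\in\Z$, and the $0$th edge
starts at $0$. We record a position on the $0$th edge as $(x,y)$, where
$y\in[0,|\varphi(x)|]$ is the height above the bottom of the edge. These
pairs form a union $\Sigma$ of $N$ rectangles. Walking along the profiles
gives a translation flow on $\Sigma$.

Now take $d\geq2$ landscapes and put one climber on each. Let
$\sigma_i=\pm1$ be the slope under the $i$th climber. The {\it climbing
flow\/} on $M=\Sigma_1\times\dots\times\Sigma_d$ moves the $i$th climber along
its profile with horizontal velocity
\begin{equation}\label{flow}
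\prod_{j\neq i}\sigma_j .
\end{equation}
All the climbers have the same vertical velocity
$\epsilon=\sigma_1\cdots\sigma_d$. When one of them passes a local maximum or
minimum, the others turn back. The {\it amplitude\/} of an orbit is the
length of the interval swept out by the common height.

An orbit breaks into {\it segments\/}, during which no climber changes edges.
Let $X$ be the space of segments, and let $f:X\to X$ send each segment to the
next. We check in \S\ref{pet} that $(X,f)$ is a PET of dimension $2d-1$. We
call it a {\it climbing PET\/}.

\subsection{The Tiling and the Limit Set}

The points which share a periodic orbit's sequence of pieces form an open
convex polytope, called a {\it periodic tile\/}. The {\it limit set\/}
$\widehat\Lambda$ consists of the points whose every neighborhood meets
infinitely many tiles.

\begin{theorem}\label{tiling}
Every climbing PET has infinitely many periodic tiles, and their union is
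dense. The limit set is nonempty, and it contains every point whose orbit is
well defined and aperiodic.
\end{theorem}

\begin{theorem}\label{typical}
Fix $d$ irreducible permutations of genus at least $2$. For almost every
choice of the $d$ length vectors, and almost every choice of the $d$ mean
zero functions $\varphi_i$, the landscapes are admissible and the following
is true.
\begin{enumerate}
\item Almost every orbit of $f$ is periodic. More precisely, for some
$C,c>0$, the points with amplitude greater than $h$ have volume at most
$Ch^{-c}$.
\item The upper box dimension of $\widehat\Lambda$ is less than $2d-1$.
\end{enumerate}
\end{theorem}

Theorem \ref{criterion} below gives explicit conditions on the parameters
which imply these conclusions.

\subsection{Renormalization}

For each $h>0$ we define a new landscape $\cL^h$, the {\it erosion\/} of
$\cL$. Informally, we cut out of each profile every puddle of depth at most
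$h$, and then close up the gaps. See \S\ref{erosion}. Let $(X^h,f^h)$ be the
climbing PET of $\cL_1^h,\dots,\cL_d^h$. We write $f|Z$ for the first return
map of $f$ to $Z$.

\begin{theorem}[Main]
Let $\cL_1,\dots,\cL_d$ be admissible landscapes, with at most $N$ basic
intervals each. The following is true for every $h>0$.
\begin{enumerate}
\item Each $\cL_i^h$ is an admissible landscape with at most $3N$ basic
intervals, and $(\cL_i^h)^k=\cL_i^{h+k}$ for all $k>0$.
\item There is a finite union of polytopes $Z_h\subset X$, and a piecewise
translation $X^h\to Z_h$ which conjugates $f^h$ to $f|Z_h$.
\item A generic orbit misses $Z_h$ if and only if its amplitude is at most
$h$. These orbits lie in finitely many periodic tiles.
\item The volume of $Z_h$ tends to $0$ as $h\to\infty$.
\end{enumerate}
\end{theorem}

Here {\it generic\/} means outside a countable union of hyperplanes. The
bound $3N$ does not depend on $h$. So the erosions of all the systems with
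given $d$ and $N$ form a family which has finitely many combinatorial types
and is closed under renormalization. The action on parameters is like that
of Rauzy induction. The new lengths are integer combinations of the old
ones, and the new values of $\varphi$ are integer combinations of the old
values and $h$.

\subsection{Hyperbolic Symmetry}

One special case gives an explicit family in each dimension $d\geq2$, odd or
even. Let $\sigma=1$ on $[0,1/2)$ and $\sigma=-1$ on $[1/2,1)$. Choose
irrational numbers $\alpha_1,\dots,\alpha_d\in(0,1/2)$. For $x\in[0,1)^d$, set
$$\epsilon=\sigma(x_1)\cdots\sigma(x_d),\qquad
x_i'=x_i+\epsilon\,\sigma(x_i)\,\alpha_i \mod 1 .$$
Call $i$ {\it critical\/} if $\sigma(x_i')\neq\sigma(x_i)$. If no index is
critical, let $g_\alpha(x)=x'$. Otherwise, $g_\alpha$ replaces $x_i$ by $x_i'$
for just one index: the smallest critical index if $\epsilon=1$, and the
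largest if $\epsilon=-1$.

Let $R(t)$ be the distance from $t/(1-2t)$ to the nearest integer.

\begin{theorem}\label{cube}
The map $g_\alpha$ is a PET of the cube, with infinitely many periodic tiles
whose union is dense. Its first return to the box
$\prod[\alpha_i,1-\alpha_i)$ is conjugate to
$g_{(R(\alpha_1),\dots,R(\alpha_d))}$. The conjugacy stretches the box onto the
cube and then applies $x_i\to1/2-x_i$ mod $1$ in some of the coordinates.
The orbits which miss the box are periodic.
\end{theorem}

\noindent{\bf Remarks:}\\
(i) The map $R$ is Hooper's, and the case $d=2$ is a variant of his
renormalization theorem.\\
(ii) The branches of $R$ lie in the reflection group of the hyperbolic
triangle with vertices $0$, $(1+i)/2$, $\infty$. This triangle is the double
of the $(2,4,\infty)$ triangle which governs the planar octagonal PETs.\\
(iii) The diagonal $\alpha_1=\dots=\alpha_d$ is invariant, and there the
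stretching is a similarity. The parameter $1-\sqrt2/2$ is fixed by $R$, and
gives a self-similar PET in each dimension.

\subsection{The Higher Dimensional Octagonal PETs}

In [{\bf S1}], a PET $f_S$ of dimension $2n$ is attached to each
$S\in GL_n(\R)$. We recall the definition in \S\ref{octa}. When $n=1$,
Schwartz proves that almost every orbit is periodic, for every parameter.
This does not persist.

\begin{theorem}\label{fail}
Suppose that the first row of $S$ is rational, and that $Sa\notin\Q^n$ for
every nonzero $a\in\Z^n$. Then the aperiodic points of $f_S$ have positive
volume. For each $n\geq2$, such matrices are dense in $GL_n(\R)$.
\end{theorem}

We do not decide whether the maps $f_S$ have a renormalization scheme of some
other kind, and we do not claim that they are climbing PETs. We also do not
compute the dimension of the limit set in Theorem \ref{typical}.

\subsection{Organization}

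\S2 contains the basic facts about landscapes and climbing PETs.
\S3 defines erosion and bounds its complexity.
\S4 proves the Main Theorem.
\S5 proves Theorems \ref{tiling} and \ref{cube}.
\S6 proves Theorem \ref{typical}.
\S7 proves Theorem \ref{fail}, and is independent of the rest.

\section{The Examples}

\subsection{Words}

Fix a landscape, scaled so that $I$ has length $1$. The {\it itinerary\/} of
$x$ lists the basic intervals containing the points $T^kx$. A {\it word\/} is
a finite block which occurs in some itinerary. A {\it cylinder\/} of length
$n$ is the set of points having a given word in $n$ given consecutive
positions, one of which is $0$. We use three standard facts about minimal
IETs. See [{\bf V}].
\begin{itemize}
\item A cylinder is an interval $[x_0,x_1)$. For some $k$ among the given
positions, $T^kx_0$ is the left endpoint of a basic interval. In particular,
there are at most $Nn$ cylinders on these positions.
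\item No itinerary is periodic, there are at least $n$ words of length $n$,
and the cylinders shrink to points as $n\to\infty$.
\item There is a least integer $\rho(n)$ such that every word of length
$\rho(n)$ contains every word of length $n$. Hence every cylinder of length
$n$ has measure at least $1/\rho(n)$.
\end{itemize}
Define
$$D(n)=\max_{k\leq n}\ \max_x|S_k(x)|.$$
Then $D(n)\to\infty$ and $D(2n)\leq2D(n)$.

\begin{lemma}[Zigzag]
Suppose that $D(b)\geq A>0$ and $r\geq\rho(b)$. Then there is a word of length
$2r$ whose profile has vertices $t_0<t_1<t_2<t_3$ between which it rises,
falls, and rises, or else falls, rises, and falls, by at least $A$ each time.
\end{lemma}

\startproof
Replacing $\varphi$ by $-\varphi$ if necessary, we can take a word $w$ of
length at most $b$ whose sum is at least $A$. The word $w$ occurs within the
first $r$ positions of every itinerary. Let $G(x)$ be the height of $H_x$ at
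the start of the first occurrence. Since $T$ preserves length and $\varphi$
has mean zero,
$$\int\big(S_r(x)+G(T^rx)-G(x)\big)\,dx=0 .$$
Choose $x$ where the integrand is nonpositive. The first $2r$ positions of
its itinerary contain two disjoint copies of $w$, and the second starts no
higher than the first. Their endpoints are the required vertices.
\endproof

By the third fact above, such words occur with bounded gaps in every
itinerary.

\subsection{The PET}\label{pet}

Choose one basic interval from each landscape, and let $\ell_i$ be the value
of $|\varphi_i|$ on it. The corresponding {\it cell\/} of $M$ is the product of
these intervals with the box $\prod[0,\ell_i]$. Inside the cell, the flow
fixes $x=(x_1,\dots,x_d)$ and moves $y=(y_1,\dots,y_d)$ with velocity
$\epsilon(1,\dots,1)$. So a segment is a pair $(x,[y])$, where $[y]$ lies in
the projection of the box to $\R^d/\R(1,\dots,1)$. Thus $X$ is a finite
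disjoint union of polytopes of dimension $2d-1$. For $d=3$ they are products
of boxes with hexagons.

A segment ends when some $y_i$ reaches $0$ or $\ell_i$. The index $i$ is
determined by inequalities on the differences $y_j-y_k$, and we leave $f$
undefined when there is a tie. The map replaces $x_i$ by $T_i^{\pm1}x_i$, and
resets $y_i$ to the top or the bottom of the new edge. This is a translation
on each of finitely many polytopes, whose number is bounded in terms of $d$
and $N$. The backward flow gives the inverse map. Hence $f$ is a PET.

To study an orbit, shift the $d$ profiles vertically so that the climbers
start at the same height. Call the results $H_1,\dots,H_d$. The orbit becomes
a path in
$$\Gamma=\{u\in\R^d \mid H_1(u_1)=\dots=H_d(u_d)\}.$$
For a generic point of $X$, all iterates of $f$ are defined and no two of
the profiles have vertices at the same height. Then $\Gamma$ is a polygonal
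$1$-manifold, and each of its components is an orbit. From now on we
consider only generic orbits.

\begin{lemma}\label{bounded}
The orbits of amplitude at most $h$ are periodic, and they lie in finitely
many tiles.
\end{lemma}

\startproof
By the Zigzag Lemma, a stretch of profile whose heights vary by at most $h$
has a bounded number of edges. So each climber visits a bounded number of
edges. A segment of $\Gamma$ is determined by the $d$ edges involved. Hence
the orbit is periodic, with bounded period, and there are finitely many
possibilities for its sequence of pieces.
\endproof

\subsection{Descending Together}

The next lemma is the classical mountain climbing argument. See
[{\bf GPY}].

\begin{lemma}[Descent]
Let $w\in\Gamma$ have height $y$. For each $i$, let $J_i$ be a compact interval
with endpoints $w_i$ and $w_i'$, such that $H_i<y$ in the interior of $J_i$.
\begin{enumerate}
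\item If $H_i(w_i')<y-h$ for all $i$, then the orbit of $w$ reaches a height
less than $y-h$.
\item Suppose that $H_1(w_1')=y$ and $H_1\geq y-h$ on $J_1$, and that
$H_i(w_i')<y-h$ for all $i>1$. Then an arc of $\Gamma$ in $\prod J_i$ joins $w$
to $(w_1',w_2,\dots,w_d)$.
\end{enumerate}
\end{lemma}

\startproof
Let $K=\prod J_i$. The set $\Gamma\cap K$ is a finite union of line segments.
Exactly one of them ends at $w$, and $\Gamma$ is a $1$-manifold. So the arc
which enters $K$ at $w$ reaches some other point $u\in\partial K$.

In the first case, $w$ is the only point of $\Gamma\cap K$ at height $y$. So
$u_i=w_i'$ for some $i$. In the second case, the height never drops below
$y-h$, so $u_i\neq w_i'$ for $i>1$. Every other face of $K$ forces the height
to be $y$. The only point of $\Gamma\cap K$ at that height, besides $w$, is
$(w_1',w_2,\dots,w_d)$.
\endproof

\section{Erosion}\label{erosion}

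\subsection{Peaks and Valleys}

Fix $h>0$ and a profile $H$. A vertex $v$ is an {\it $h$-peak\/} if there are
$a<v<b$ such that
$$H(a),H(b)<H(v)-h,\qquad H<H(v)\ {\rm on}\ [a,v),\qquad
H\leq H(v)\ {\rm on}\ [v,b].$$
We call $a$ and $b$ {\it witnesses\/}. We can always take them to be
vertices. An {\it $h$-valley\/} is an $h$-peak of $-H$. Up to the treatment of
ties, these are the {\it $h$-extrema\/} of Neveu and Pitman [{\bf NP}]. They
also underlie the renormalization of random potentials in [{\bf LMF}].

\begin{lemma}\label{alternate}
The $h$-peaks and $h$-valleys alternate, with bounded gaps. If $u$ is an
$h$-valley and $v$ is the next $h$-extremum, then $H(v)-H(u)>h$, we have
$H(u)\leq H<H(v)$ on $[u,v)$, and $H$ never falls by more than $h$ within
$[u,v]$. The same statements hold for $-H$.
\end{lemma}

\startproof
If a rise of more than $h$ is followed by a fall of more than $h$, then the
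first maximum point on the stretch they span is an $h$-peak. So the Zigzag
Lemma gives $h$-peaks, and likewise $h$-valleys, with bounded gaps.

Let $u$ be an $h$-valley. Let $b$ be the first vertex after $u$ which lies more
than $h$ below $\max_{[u,b]}H$, and let $v$ be the first point where this
maximum is attained. There is no fall of more than $h$ in $[u,v]$. Since $u$
is an $h$-valley, $H$ exceeds $H(u)+h$ before it goes below $H(u)$, and hence
before $b$. So $H(v)>H(u)+h$ and $H\geq H(u)$ on $[u,v]$. Thus $v$ is an
$h$-peak, with witnesses $u$ and $b$.

An $h$-peak in $(u,v)$ would be lower than $v$, so its right witness would
precede $v$. An $h$-valley in $(u,v)$ would be at least as high as $u$, so its
left witness would follow $u$. Either gives a fall of more than $h$ in
$[u,v]$. So $v$ is the next $h$-extremum.
\endproof

We call the stretch between consecutive $h$-extrema an {\it $h$-slope\/}.

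\subsection{The Eroded Landscape}

Let $I^h$ be the set of $x\in I$ such that $0$ is an $h$-extremum of $H_x$. Let
$T^h$ be the first return map of $T$ to $I^h$. If $x$ has return time $n$, set
$$\varphi^h(x)=S_n(x)-h\,{\rm sign}\,S_n(x).$$
We define $\cL^h=(I^h,T^h,\varphi^h)$. Its profiles are obtained by keeping
only the $h$-extrema and raising each valley by $h$.

The following bound is the key to the Main Theorem.

\begin{lemma}[Complexity]
$\cL^h$ is an admissible landscape with at most $3N$ basic intervals.
\end{lemma}

\startproof
We attach a {\it window\/} to each $h$-extremum. Suppose that $u$ is an
$h$-valley; the other case is symmetric. Let $a$ be the last vertex before $u$
with $H(a)>H(u)+h$, and let $v$ and $b$ be as in the proof of Lemma
\ref{alternate}. The window of $u$ consists of the edges in $[a,b]$.

By Lemma \ref{alternate}, the window lies in three consecutive $h$-slopes:
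the slope $[u,v]$ and its two neighbors. Hence each edge of a profile lies in
at most three windows.

The word read in the window shows that $u$ is an $h$-valley, with witnesses
$a$ and $v$. It also determines $a$, $v$, and $b$, whatever the rest of the
itinerary may be. For $x\in I^h$, consider the cylinder defined by the word in
the window of $0$. Every point of this cylinder belongs to $I^h$, and has the
same window and the same word. So these cylinders partition $I^h$. On each of
them, $T^h$ is a translation and $\varphi^h$ is a nonzero constant. We take
them as the basic intervals of $\cL^h$.

Let $x_0$ be the left endpoint of one of these cylinders. Then
$T^kx_0=\delta$, where $\delta$ is the left endpoint of a basic interval of
$\cL$, and the $k$th edge lies in the window of $x_0$. So $x_0$ corresponds to
an $h$-extremum of $H_\delta$ whose window contains the $0$th edge. There are
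$N$ choices for $\delta$, and at most three such extrema for each. This gives
the bound $3N$.

A first return map of a minimal IET is minimal. The integral over $I^h$ of the
sum up to the first return equals $\int\varphi=0$. The map $T^h$ swaps the
peaks with the valleys, so these two subsets of $I^h$ have the same length.
Hence $\int\varphi^h=0$. Finally, the range of heights of a profile shrinks by
at most $h$ under erosion, so the sums of $\varphi^h$ are unbounded.
\endproof

\begin{lemma}\label{compose}
$(\cL^h)^k=\cL^{h+k}$.
\end{lemma}

\startproof
An $(h+k)$-extremum is an $h$-extremum. On each $h$-slope, the heights lie
between those of the two ends. So, when we test whether an $h$-peak $v$ is an
$(h+k)$-peak, we may take the witnesses to be $h$-valleys, and we need only
compare $H(v)$ with the heights of the intervening $h$-peaks. Erosion
preserves the differences between peaks, and reduces the difference between
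a peak and a valley by $h$. Hence the $(h+k)$-peaks of $H$ are the $k$-peaks of
the eroded profile. The same holds for valleys. So $(I^h)^k=I^{h+k}$, and the
maps and functions then agree as well.
\endproof

\subsection{The Dry Set}

Start at an interior point of an edge and walk in the downhill direction
until the profile first returns to the starting height, or forever if it
does not. The {\it depth\/} of the point is the supremum of the drop along this
walk. Call the point {\it dry\/} if its depth exceeds $h$. Let
$\Sigma^h\subset\Sigma$ be the set of dry points. In the next lemma we ignore
finitely many heights on each $h$-slope.

\begin{lemma}[Dry Set]
Consider an $h$-slope whose ends have heights $m<m'$. It has exactly one dry
point at each height in $(m+h,m')$, namely the point at that height nearest
to the valley. It has no other dry points. Moreover, if $[a,b]$ is the gap
between consecutive dry intervals of a profile, then
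$$H(a)=H(b),\qquad H(a)-h\leq H\leq H(a)\ \ {\rm on}\ [a,b].$$
\end{lemma}

\startproof
Choose $y\in(m,m')$, different from $m+h$ and from the heights of the vertices.
List the points of the slope at height $y$ as $w_1,\dots,w_{2k+1}$, starting
from the valley end. Between $w_{2j}$ and $w_{2j+1}$ the profile is below $y$.
It dips by at most $h$ there, since otherwise the slope would contain both a
rise and a fall of more than $h$. So these two points are not dry.

From $w_1$ the downhill walk reaches the valley, so the depth is at least
$y-m$. Beyond the valley, the profile exceeds $m+h$ before it goes below $m$.
So the depth equals $y-m$ when $y<m+h$. This proves the first claim.

A gap within one slope joins two points at the same height, and does not go
above that height. It dips by at most $h$, for the reason just given. The gap
around an $h$-valley has its ends at height $m+h$, and stays in $[m,m+h]$. The
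gap at an $h$-peak runs from the peak to the last point of height $m'$ on the
following slope. It stays in $[m'-h,m']$, because that slope has no rise of
more than $h$.
\endproof

Thus the dry intervals of an $h$-slope fit together, in order, to make one
edge of the eroded profile. This identifies the surface of $\cL^h$ with
$\Sigma^h$. The identification preserves the slopes, and it turns walking
along the eroded profile into walking along the original profile while
skipping the gaps. It depends only on the words in the windows. So, in the
coordinates $(x,y)$, it is a translation on each of finitely many rectangles.

\section{Proof of the Main Theorem}

Statement 1 is the Complexity Lemma together with Lemma \ref{compose}. For the
rest, we add to the definition of a generic point the requirement that the
heights of vertices of two different profiles never differ by $h$. Then,
whenever one climber is at an end of a dry interval, no other climber is at
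a vertex or at such an end. Let
$$M^h=\Sigma_1^h\times\dots\times\Sigma_d^h .$$

\subsection{Renormalizing the Flow}

The {\it first return flow\/} on $M^h$ is the climbing flow with the time
spent outside $M^h$ deleted.

\begin{lemma}[Flood]
The first return flow on $M^h$ is the climbing flow of
$\cL_1^h,\dots,\cL_d^h$.
\end{lemma}

\startproof
The two flows have the same velocity inside the dry intervals, because the
slopes agree. Suppose that the orbit leaves $M^h$ at a point $w$ of height
$y$. Exactly one climber, say the first, is entering a gap $[a,b]$. We take
$w_1=a$; the case $w_1=b$ is the same. Each of the other climbers is at a dry
point. So, for $i>1$, there is an interval $J_i$ which starts at $w_i$, on
which $H_i<y$ except at $w_i$, and whose far end is lower than $y-h$.

By the Dry Set Lemma, $y-h\leq H_1\leq y$ on $[a,b]$. Cut $[a,b]$ at the points
where $H_1=y$, to get $a=a_0<\dots<a_k=b$. Apply Statement 2 of the Descent
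Lemma with $J_1=[a_0,a_1]$. It shows that the orbit goes to
$(a_1,w_2,\dots,w_d)$. By Equation \ref{flow}, the first climber has the same
horizontal velocity there as it had at $w$. So it goes on into $[a_1,a_2]$,
and we can repeat the argument. After $k$ steps the orbit is at
$(b,w_2,\dots,w_d)$, and it re-enters $M^h$.

So the excursion moves the first climber across its gap and leaves the
others where they were. On the eroded profiles, $a$ and $b$ are the same
point. Hence the first return flow continues exactly as the eroded flow does.
\endproof

\begin{lemma}\label{amplitude}
An orbit meets $M^h$ if and only if its amplitude exceeds $h$.
\end{lemma}

\startproof
If the orbit meets $M^h$, apply Statement 1 of the Descent Lemma. Conversely,
suppose that the amplitude exceeds $h$. Then, in forward or backward time,
some arc of the orbit starts at a height $y$, stays below $y$, and ends below
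$y-h$. We can choose $y$ outside any given countable set. Along this arc each
climber drops by more than $h$ without returning to height $y$. So all the
climbers are dry at the start of the arc.
\endproof

\subsection{Renormalizing the PET}

We view each segment of the eroded flow as a union of arcs in $M^h$. Define
$\Phi:X^h\to X$ by sending an eroded segment to the segment of the original
flow which contains its last arc. Let $Z_h=\Phi(X^h)$.

The inclusion of the eroded phase space in $M$ is a translation on each of
finitely many boxes. Which box contains the end of an eroded segment is
decided by linear inequalities in $(x,[y])$. Hence $\Phi$ is a translation on
each of finitely many polytopes.

Depth increases as one goes up an edge. So the dry part of an edge is an
interval, and each original segment meets $M^h$ in a connected set. The sign
$\epsilon$ is constant on this set. On the other hand, $\epsilon$ changes at
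the end of every eroded segment, because the eroded edges alternate in slope.
So an original segment meets at most one eroded segment. Hence $\Phi$ is
injective. By the Flood Lemma, $\Phi$ preserves the order of the segments
along each orbit. Therefore
$$\Phi\circ f^h=(f|Z_h)\circ\Phi .$$
This proves Statement 2.

An orbit meets $Z_h$ exactly when it meets $M^h$. So Statement 3 follows from
Lemmas \ref{amplitude} and \ref{bounded}.

Every eroded segment ends with one climber at a vertex. Hence, up to a
constant depending on $d$,
$${\rm volume}(Z_h)={\rm volume}(X^h)=
\sum_i|I_i^h|\prod_{j\neq i}{\rm area}(\Sigma_j^h).$$
The areas are at most those of the $\Sigma_j$. The return times to $I_i^h$ are
at least $h/\max|\varphi_i|$, so $|I_i^h|\to0$. This proves Statement 4.

\section{Properties of the Tiling}

\subsection{Traps}

Call $x\in I$ an {\it $h$-summit\/} if, from every point of the $0$th edge and in
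both directions, $H_x$ reaches the level $h$ below that point before it
reaches the level $h$ above it. An {\it $h$-hollow\/} is an $h$-summit for
$-\varphi$. Trapping arguments of the following kind go back to [{\bf P}].

\begin{lemma}[Trap]
If $x_1$ is an $h$-summit and $x_2$ is an $h$-hollow, then every orbit through
these coordinates has amplitude at most $2h$.
\end{lemma}

\startproof
Start at height $0$, and suppose there is a first time, forward or backward,
when the height is $\pm h$. At that time the $i$th climber is at an end of its
starting component of $\{|H_i|<h\}$. Both ends have height $-h$ for the first
climber, and both have height $h$ for the second. This is a contradiction.
\endproof

A cylinder of even length $\ell$ is {\it centered\/} if its positions are
$-\ell/2,\dots,\ell/2-1$.

\begin{lemma}[Summit]
Let $\ell$ be even, and suppose that
$$\rho(\ell)\leq a,\qquad D(a)\leq h/2,\qquad D(b)\geq2h,\qquad\rho(b)\leq r.$$
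Then there is a set $E$ of $h$-summits, which is a union of centered cylinders
of length $4r$, such that $|C\cap E|\geq1/\rho(2r)$ for every centered cylinder
$C$ of length $\ell$. If also $\rho(\ell')\leq\ell$, then
\begin{equation}\label{proportion}
|C\cap E|\geq\frac{\ell'}{\rho(2r)}\,|C|.
\end{equation}
The same statements hold for $h$-hollows.
\end{lemma}

\startproof
The Zigzag Lemma gives a word $w$ of length $2r$ in which a rise of at least
$2h$ is followed by a fall of at least $2h$. Let $v$ be a maximum point on the
stretch they span. On both sides of $v$, and within $w$, the profile drops by
$2h$ before it exceeds $H(v)$. The $a$ edges after $v$ have heights within $h/2$
of $H(v)$, so they lie in this stretch. Let $E$ be the set of $x$ whose
itinerary contains $w$, placed so that the $0$th edge is one of these $a$
edges. Then $E$ consists of $h$-summits, and it is a union of centered
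cylinders of length $4r$.

Since $\rho(\ell)\leq a$, the word of $C$ occurs among these $a$ edges. So
$C\cap E$ contains a cylinder of length $2r$, whose measure is at least
$1/\rho(2r)$.

Now suppose that $\rho(\ell')\leq\ell$. The word of $C$ contains all the words
of length $\ell'$, and there are at least $\ell'$ of them. So it has no period
less than $\ell'$. Hence the sets $C,TC,\dots,T^{\ell'-1}C$ are disjoint, and
$|C|\leq1/\ell'$. For hollows, replace $\varphi$ by $-\varphi$.
\endproof

\subsection{Proof of Theorem \ref{tiling}}

Any nonempty open subset of $X$ contains a product $C_1\times C_2\times U$,
where $C_1$ and $C_2$ are centered cylinders and $U$ is open in the remaining
coordinates. When $h$ is large, the hypotheses of the Summit Lemma can be met
for both landscapes. So $C_1$ contains an interval of $h$-summits and $C_2$
contains an interval of $h$-hollows. By the Trap Lemma and Lemma
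\ref{bounded}, our open set meets a tile. Thus the tiles are dense.

In particular, each $Z_h$ meets a tile. By the Main Theorem there are periodic
orbits of arbitrarily large amplitude. The amplitude is bounded on each tile,
so there are infinitely many tiles. By compactness, $\widehat\Lambda$ is
nonempty.

A point outside $\widehat\Lambda$ lies in the closure of some tile. If its
orbit is well defined, then it follows the same sequence of pieces as the
nearby points of that tile, and so it is periodic.

\subsection{Proof of Theorem \ref{cube}}

Take $T_ix=x+\alpha_i$ mod $1$ and $\varphi_i=\sigma$. These landscapes are
admissible. Indeed, Kesten [{\bf K}] proved that the counting error of an
interval under rotation by $\alpha$ is bounded only if its length lies in
$\Z+\alpha\Z$.

Fix $0<\eta_1<\dots<\eta_d<1/2$. Consider the orbits for which the vertices of
the $i$th profile have heights in $\eta_i+\Z$. The set where the common height
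lies in $1/2+\Z$ is a cross section for these orbits. It is parametrized by
$x\in[0,1)^d$.

Going up from the section, the climbers reach their vertices in the order
$1,\dots,d$. If no index is critical, they all move on to their next edges.
Otherwise, the first critical climber goes over its peak, and the earlier
climbers return to their old edges. Going down, the order is reversed. So the
return map to the section is $g_\alpha$. In particular, $g_\alpha$ is a PET.

Now erode with $h=1$. An edge is flooded if its bottom vertex is a local
minimum, and is dry otherwise. The flooded edges are those with
$x_i\in[0,\alpha_i)\cup[1-\alpha_i,1)$. So $M^1$ meets the section in the box
$\prod[\alpha_i,1-\alpha_i)$. By the Flood Lemma, the first return to this box
is given by the same rule as $g_\alpha$, with each $T_i$ replaced by its first
return to $[\alpha_i,1-\alpha_i)$. An orbit which misses the box either misses
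$M^1$, or gives an eroded orbit which never reaches a height in $1/2+\Z$. In
both cases its amplitude is bounded, so it is periodic.

Each passage of $T_i$ through the deleted arc takes two steps, and the arc has
length $2\alpha_i$. So the first return map is rotation by $\alpha_i$ on a
circle of length $1-2\alpha_i$. Stretching this circle to length $1$ preserves
$\sigma$, and gives rotation by $\alpha_i/(1-2\alpha_i)$. The reflection
$x\to1/2-x$ preserves $\sigma$ away from two points, and reverses the rotation.
This gives the conjugacy.

The tiles are dense by the proof of Theorem \ref{tiling}, since the Trap Lemma
does not depend on the numbers $\eta_i$. Repeating the renormalization gives
open sets of orbits with arbitrarily large amplitude. So there are infinitely
many tiles.

\section{Properties of the Limit Set}

\subsection{A Criterion}

We consider two conditions on a landscape.
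\begin{itemize}
\item {\bf Growth:} For some $\theta>0$, we have $D(n)\geq n^\theta$ for all
large $n$.
\item {\bf Recurrence:} Let $\delta(L)$ be the upper density of the set of
integers $k$ with $\rho(2^k)>2^{k+L}$. Then $\delta(L)\to0$ as $L\to\infty$.
\end{itemize}

\begin{theorem}\label{criterion}
If two of the $d$ admissible landscapes satisfy both conditions, then
Statements 1 and 2 of Theorem \ref{typical} hold.
\end{theorem}

The difficulty is that the two landscapes must set their traps at the same
heights. We show that each of them does so at most dyadic heights.

For one landscape and for large $j$, let $k(j)$ be the largest $k$ with
$D(2^k)\leq2^j$. Since $D(2n)\leq2D(n)$, we have $k(j+1)\geq k(j)+1$. The growth
condition gives $k(j)\leq j/\theta$. Fix an integer $L$. Call $j$ {\it good\/}
if, with $k=k(j)$,
\begin{itemize}
\item $k(j+2)<k+L$, and
\item $\rho(2^m)\leq2^{m+L}$ for $m=k-2L,\ k-L,\ k+L,\ k+2L+1$.
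\end{itemize}

\begin{lemma}\label{good}
If $L$ is large, the good integers have lower density at least $3/4$.
\end{lemma}

\startproof
The sum of $k(j+2)-k(j)$ over $j\leq J$ is at most $2J/\theta+O(1)$. So the first
requirement fails on a set of upper density at most $2/(\theta L)$. The map
$j\to k(j)$ is injective, and $k(j)\leq j/\theta$. So each of the other four
requirements fails on a set of upper density at most $\delta(L)/\theta$.
\endproof

\noindent{\bf Proof of Theorem \ref{criterion}:}
When $j$ is good, the Summit Lemma applies with $h=2^{j+1}$ and
$$\ell'=2^{k-2L},\quad\ell=2^{k-L},\quad a=2^k,\quad b=2^{k+L},\quad
r=2^{k+2L}.$$
The proportion in Equation \ref{proportion} is at least $p=2^{-5L-1}$. If
$j'\geq j+3L+2$, then the value of $\ell$ for $j'$ is at least the value of $4r$
for $j$.

Say that the two landscapes are the first two, and choose $L$ large for both.
By Lemma \ref{good}, there are integers $j_1<j_2<\dots$ which are good for
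both, and which satisfy
$$j_{m+1}\geq j_m+3L+2,\qquad j_m=O(m).$$
Put $h_m=2^{j_m+1}$. Let $E_m\subset I_1$ and $E_m'\subset I_2$ be the sets of
$h_m$-summits and $h_m$-hollows given by the Summit Lemma. Let $U_m$ be the
complement in $I_1\times I_2$ of the sets $E_s\times E_s'$ with $s\leq m$.

By the spacing of the $j_m$, the set $U_m$ is a union of products of the
centered cylinders to which Equation \ref{proportion} applies at step $m+1$.
Hence
$${\rm area}(U_m)\leq(1-p^2)^m .$$
By the Trap Lemma, the amplitude is at most $2h_m$ when $(x_1,x_2)\notin U_m$.
Since $\log h_m=O(m)$, this gives the bound in Statement 1. Lemma
\ref{bounded} then shows that almost every orbit is periodic.

By Lemma \ref{bounded} again, the projection of $\widehat\Lambda$ to the
$(x_1,x_2)$-plane lies in the closure of every $U_m$. The cylinders which
define $U_m$ have length $2^{O(m)}$. So $U_m$ is a union of at most $K^m$
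rectangles, for some constant $K>1$. Put $t_m=((1-p^2)/K)^m$. The
$t_m$-neighborhood of $U_m$ has area at most
$$(1-p^2)^m+O(K^mt_m)=O(t_m^{\,c})$$
for some $c>0$. So the projection has upper box dimension at most $2-c$, and
$\widehat\Lambda$ has upper box dimension at most $2d-1-c$.
\endproof

\subsection{Typical Landscapes}

Theorem \ref{typical} now follows from the next lemma.

\begin{lemma}
Fix an irreducible permutation of genus at least $2$. For almost every length
vector $\lambda$, and almost every $\varphi\in\lambda^\perp$, the landscape is
admissible and satisfies the growth and recurrence conditions.
\end{lemma}

We use the following facts about Zorich's acceleration of Rauzy induction.
See [{\bf Z}] and [{\bf V}]. For almost every $\lambda$, the map $T$ is minimal,
and the algorithm gives first return maps $T^{(0)}=T,T^{(1)},\dots$ to nested
intervals. Each is a minimal exchange of $N$ intervals. After rescaling, they
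form an orbit of a transformation which preserves an ergodic probability
measure equivalent to Lebesgue measure.

The $(a,b)$ entry of the matrix $A_k$ counts the visits which the $a$th interval
of $T^{(k)}$ makes to the $b$th interval of $T^{(k-1)}$ before it returns. This
matrix depends only on $T^{(k-1)}$, and $\log\|A_k\|$ is integrable. Here
$\|\cdot\|$ is the largest row sum. For each $k$ there is some $s$ such that
$A_{k+s}\cdots A_{k+1}$ has positive entries. Finally, when the genus is at
least $2$, the top two Lyapunov exponents $\theta_1,\theta_2$ of the products
$B_k=A_k\cdots A_1$ are positive. This is a theorem of Forni [{\bf F}]. See also
[{\bf AV}].

\startproof
The orbit of the $a$th interval of $T^{(k)}$, up to its first return, is a
{\it tower\/} of level $k$. Its height is the $a$th row sum of $B_k$, and the
sum of $\varphi$ along it is the $a$th entry of $B_k\varphi$. Let $q_k=\|B_k\|$ be
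the largest height. Then $(\log q_k)/k\to\theta_1$.

By the Oseledets Theorem, the vectors which do not grow exponentially under
$B_k$ form a subspace of codimension at least $2$. This subspace cannot
contain the hyperplane $\lambda^\perp$. So $B_k\varphi$ grows exponentially for
almost every $\varphi\in\lambda^\perp$. Since $D(q_k)$ is at least the largest
entry of $B_k\varphi$ in absolute value, the growth condition holds. In
particular the sums are unbounded. Also, almost every such $\varphi$ has nonzero
entries. So the landscape is admissible.

For recurrence, take the least $s$ with $A_{k+s}\cdots A_{k+1}>0$. Every tower
of level $k+s$ has height at least $q_k$. So every word of length at most $q_k$
is read within two consecutive towers of level $k+s$. Let $u$ be the value of
$\rho(2)$ for $T^{(k+s)}$. An orbit segment of length $(u+2)q_{k+s}$ passes
through $u$ consecutive complete towers, and hence through every possible
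consecutive pair. Therefore
$$\rho(q_k)\leq K_k\,q_k,\qquad K_k=(u+2)\,\|A_{k+s}\cdots A_{k+1}\| .$$
The number $K_k$ is a finite measurable function of $T^{(k)}$.

If $q_{k-1}<2^m\leq q_k$, then $\rho(2^m)\leq K_k\|A_k\|\,2^m$. There are at most
$1+\log_2\|A_k\|$ such integers $m$. By the Birkhoff Ergodic Theorem, $\delta(L)$
is at most a constant times the integral of $1+\log_2\|A_1\|$ over the set where
$K_1\|A_1\|>2^L$. This tends to $0$ as $L\to\infty$.
\endproof

\section{The Octagonal PETs}\label{octa}

We recall the construction of [{\bf S1}, \S2], in coordinates. Let
$K=[-1,1]^n$, and write the points of $\C^n$ as $x+iy$. Define
$$F_1=\{y\in SK,\ x-y\in K\},\qquad L_1=2\Z^n+2(1-i)S\Z^n,$$
$$F_2=\{x\in SK,\ x+y\in K\},\qquad L_2=2i\Z^n+2(1+i)S\Z^n .$$
Each parallelotope is a fundamental domain for each lattice. The map $f_S$
moves a point of $F_1$ into $F_2$ by a vector of $L_2$, and then back into $F_1$
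by a vector of $L_1$.

Our proof exhibits a nonzero mean drift in the lattice, in the spirit of the
Sah--Arnoux--Fathi invariant of an IET.

\medskip\noindent{\bf Proof of Theorem \ref{fail}:}
Write
$$f_S(z)-z=2(1+i)Sa+2ib+2(1-i)Sc+2e,$$
where $a,b,c,e$ are $\Z^n$-valued functions of $z$. Sum this over a periodic
orbit, and add the real and imaginary parts. This shows that
$S\sum a\in\Q^n$. By hypothesis, $\sum a=0$. So $a$ has average zero on every
periodic orbit. If almost every orbit is periodic, it follows that
\begin{equation}\label{drift}
\int_{F_1}\psi\cdot(2Sa)=0
\end{equation}
for every bounded measurable invariant function $\psi$.

Use the coordinates $p=y\in SK$ and $q=x-y\in K$ on $F_1$. The map $f_S$ changes
$q$ by $4Sc+2e-2b$. Let $m$ be a common denominator for the first row of $S$.
Then the first coordinate $q_1$ changes by multiples of $1/m$. So
$\psi=\sin(2\pi mq_1)$ is invariant.

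The vector $a$ is determined by the condition that $p'=p+q+2Sa$ lies in $SK$.
For fixed $q$, the map $p\to p'$ is a translation of the torus $\R^n/2S\Z^n$. So
$p$ and $p'$ have the same average over $p\in SK$. Hence the average of $2Sa$ over
$p$ is $-q$. The first coordinate of the integral in Equation \ref{drift} is
therefore a nonzero multiple of
$$\int_{-1}^1t\sin(2\pi mt)\,dt=-\frac1{\pi m}.$$
This contradicts Equation \ref{drift}. The points with undefined orbits have
volume zero, so the aperiodic points have positive volume.

When $n\geq2$, the hypotheses hold if the first row of $S$ is rational and the
entries of the second row, together with $1$, are linearly independent over
$\Q$. These matrices are dense.
\endproof

\section{References}

\begingroup
\parindent=0pt \parskip=6pt

[{\bf AKY}] I. Alevy, R. Kenyon, and R. Yi, {\it A family of minimal and
renormalizable rectangle exchange maps\/}, arXiv:1803.06369.

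[{\bf AV}] A. Avila and M. Viana, {\it Simplicity of Lyapunov spectra: proof of
the Zorich--Kontsevich conjecture\/}, Acta Math. {\bf 198} (2007) 1--56.

[{\bf F}] G. Forni, {\it Deviation of ergodic averages for area-preserving flows
on surfaces of higher genus\/}, Ann. of Math. {\bf 155} (2002) 1--103.

[{\bf GPY}] J. E. Goodman, J. Pach, and C. K. Yap, {\it Mountain climbing, ladder
moving, and the ring-width of a polygon\/}, Amer. Math. Monthly {\bf 96} (1989)
494--510.

[{\bf Hoo}] W. P. Hooper, {\it Renormalization of polygon exchange maps arising
from corner percolation\/}, Invent. Math. {\bf 191} (2013) 255--320.

[{\bf K}] H. Kesten, {\it On a conjecture of Erd\H{o}s and Sz\"usz related to
uniform distribution mod 1\/}, Acta Arith. {\bf 12} (1966) 193--212.

[{\bf LMF}] P. Le Doussal, C. Monthus, and D. S. Fisher, {\it Random walkers in
one-dimensional random environments: exact renormalization group analysis\/},
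Phys. Rev. E {\bf 59} (1999) 4795--4840.

[{\bf LV}] J. H. Lowenstein and F. Vivaldi, {\it Renormalizable two-parameter
piecewise isometries\/}, Chaos {\bf 26} (2016).

[{\bf NP}] J. Neveu and J. Pitman, {\it Renewal property of the extrema and tree
property of the excursion of a one-dimensional Brownian motion\/}, S\'eminaire de
Probabilit\'es XXIII, Lecture Notes in Math. {\bf 1372} (1989) 239--247.

[{\bf P}] G. Pete, {\it Corner percolation on $\Z^2$ and the square root of 17\/},
Ann. Probab. {\bf 36} (2008) 1711--1747.

[{\bf R}] G. Rauzy, {\it \'Echanges d'intervalles et transformations induites\/},
Acta Arith. {\bf 34} (1979) 315--328.

[{\bf S1}] R. E. Schwartz, {\it The Octagonal PET I: Renormalization and
Hyperbolic Symmetry\/}, arXiv:1209.2390.

[{\bf S2}] R. E. Schwartz, {\it The Octagonal PETs\/}, Mathematical Surveys and
Monographs {\bf 197}, Amer. Math. Soc. (2014).

[{\bf S3}] R. E. Schwartz, {\it Outer Billiards on the Penrose Kite:
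Compactification and Renormalization\/}, arXiv:1102.4635.

[{\bf V}] M. Viana, {\it Dynamics of Interval Exchange Transformations and
Teichm\"uller Flows\/}, lecture notes (2008).

[{\bf Y}] R. Yi, {\it The Triple Lattice PETs\/}, arXiv:1610.03814.

[{\bf Z}] A. Zorich, {\it Finite Gauss measure on the space of interval exchange
transformations. Lyapunov exponents\/}, Ann. Inst. Fourier {\bf 46} (1996)
325--370.

\endgroup
\end{document}
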